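\documentclass[12pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\def\g{\mathsf{g}}
\def\ng{\widetilde{\mathsf{g}}}
\def\eg{\widehat{\mathsf{g}}}
\def\PP{\mathcal{P}}

\begin{document}

\title{The genus of complete uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jing and Mohar found the orientable and the non-orientable genus of the complete $3$-uniform hypergraph $K_n^3$ for even $n$. We settle the remaining orders: for odd $n\ge5$ the two genera are $\lceil (n-3)(n^2+n-8)/24\rceil$ and $\lceil (n-3)(n^2+n-8)/12\rceil$. We also determine both genera of the complete $k$-uniform hypergraph $K_n^k$ for all but finitely many pairs $(n,k)$ with $k\ge4$. Finally, we show that $K_n^3$ has $2^{\frac14n^3\log n+O(n^3)}$ non-isomorphic minimum genus embeddings, and we prove the analogous estimate for every fixed $k$.
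\end{abstract}

\maketitle

\section{Introduction}

The \emph{genus} $\g(G)$ of a graph $G$ is the least number of handles of an orientable surface in which $G$ embeds. The \emph{non-orientable genus} $\ng(G)$ is defined likewise with crosscaps, and $\eg(G)=\min\{2\g(G),\ng(G)\}$ is the \emph{Euler genus}. An embedding of a connected graph that attains $\g(G)$ or $\eg(G)$ is a $2$-cell embedding \cite{Y}. Our terminology follows \cite{MT}.

Exact values of these parameters are known for few dense families. The classical examples are the complete graphs, whose genus was determined in the proof of the Map Color Theorem by Ringel and Youngs (see \cite{R}), and the complete bipartite graphs, treated by Ringel and later by Bouchet \cite{Bo}.

A hypergraph $H$ is embedded by embedding its \emph{Levi graph}, the bipartite incidence graph of its vertices and edges, and $\g(H)$, $\ng(H)$ and $\eg(H)$ refer to that graph. Let $K_n^k$ be the hypergraph of all $k$-subsets of $[n]$. Our starting point is the following result.

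\begin{theorem}[Jing and Mohar \cite{JM}]\label{thm:JM}
For even $n\ge6$,
\[
2\g(K_n^3)=\ng(K_n^3)=\frac{(n-2)(n+3)(n-4)}{12}.
\]
\end{theorem}

This is the value given by Euler's formula when all faces are quadrilaterals. Jing and Mohar point out that for odd $n$ the genus is well above this value, and they announce a separate paper on that case, which to our knowledge has not appeared.\footnote{A sentence commented out in the arXiv source of \cite{JM} says that the announced work determines the genus for $n\equiv1,3\pmod 6$. It gives no formula or proof.} We solve the problem for every odd order.

\begin{theorem}\label{thm:odd}
For odd $n\ge5$,
\[
\g(K_n^3)=\bigg\lceil\frac{(n-3)(n^2+n-8)}{24}\bigg\rceil,\qquad
\ng(K_n^3)=\bigg\lceil\frac{(n-3)(n^2+n-8)}{12}\bigg\rceil.
\]
\end{theorem}

The parity obstruction behind this formula is special to triples.

\begin{theorem}\label{thm:k}
Let $k\ge4$. If $n\ge\max\{k+4,28\}$ or $n\ge\max\{k+2,120\}$, then
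\[
\g(K_n^k)=\bigg\lceil\frac{k-2}{4}\binom nk-\frac{n-2}{2}\bigg\rceil,\qquad
\ng(K_n^k)=\bigg\lceil\frac{k-2}{2}\binom nk-n+2\bigg\rceil.
\]
\end{theorem}

For $n=k+1$ the Levi graph is $K_{n,n}$ minus a perfect matching. Its genus is due to Mohar, Parsons and Pisanski \cite{MPP}, and its non-orientable genus is also known \cite{M,SS,Lv}. Thus only finitely many pairs $(n,k)$ remain, all with $k\ge4$ and $n<120$. We do not settle these.

For even $n$, it is shown in \cite{JM} that the number of non-isomorphic minimum genus embeddings of $K_n^3$ lies between $2^{(\frac14-o(1))n^2\log n}$ and $2^{(\frac14+o(1))n^3\log n}$, and it is suggested that the upper bound may be close to the truth. (Logarithms are binary.) The case $k=3$ of the next theorem confirms this.

\begin{theorem}\label{thm:count}
Fix $k\ge3$. As $n\to\infty$, the number of non-isomorphic minimum genus embeddings of $K_n^k$ is
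\[
2^{\frac12k(k-2)\binom nk\log n+O(n^k)},
\]
both in the orientable and in the non-orientable case.
\end{theorem}

Let $\lambda K_n^3$ be the hypergraph containing every triple $\lambda$ times. Its genera for even $n$ were found in \cite{JM}, and we supply the odd orders.

\begin{theorem}\label{thm:multi}
Let $n\ge5$ be odd and $\lambda\ge1$. Put $\varepsilon=2-n+\frac\lambda2\binom n3+\frac\delta6\binom n2$, where $\delta=1$ for odd $\lambda$ and $\delta=0$ for even $\lambda$. Then $\g(\lambda K_n^3)=\lceil\varepsilon/2\rceil$ and $\ng(\lambda K_n^3)=\lceil\varepsilon\rceil$.
\end{theorem}

We take from \cite{JM} the description of embeddings by compatible Eulerian circuits. Instead of listing such circuits, we prove a general sufficient condition for their existence. The proof merges closed trails by local changes. In this respect it resembles the work of Ellingham and Ellis-Monaghan \cite{EE}, who merge faces in embeddings of dense Eulerian digraphs.

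Section 2 contains the lower bounds and the sufficient condition. Theorems \ref{thm:odd} and \ref{thm:k} are proved in Sections 3 and 4. Embeddings are counted in Section 5, and multiple edges are treated in Section 6.

\section{Embeddings of uniform hypergraphs}

Let $H$ be a connected $k$-uniform hypergraph with $n$ vertices, $N$ edges (possibly repeated) and minimum degree at least $2$. By Euler's formula, a $2$-cell embedding of its Levi graph has Euler genus
\begin{equation}\label{eq:euler}
2-n+\frac{k-2}{2}N+\frac14\sum_f(|f|-4),
\end{equation}
where $f$ runs over the faces. All terms of the sum are non-negative. An \emph{angle} of \emph{type} $\{i,j\}$ is a subwalk $i,e,j$ of a facial walk, with $e\in E(H)$. A face $f$ has $|f|/2$ angles, and the two angles of a $4$-face have the same type.

\begin{lemma}\label{lem:lower}
We have $\eg(H)\ge2-n+\frac{k-2}{2}N$. If $k=3$ and $t$ pairs of vertices lie in an odd number of edges, then $\eg(H)\ge2-n+\frac N2+\frac t6$.
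\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:euler}. If $k=3$, each edge containing $\{i,j\}$ has exactly one angle of that type. Hence at least $t$ angles lie in faces of length at least $6$. For such a face, $\frac14(|f|-4)\ge\frac16\cdot\frac{|f|}2$.
\end{proof}

We construct surfaces from polygons. From now on the vertices of a hypergraph are called \emph{labels}. A \emph{polygon} is a cyclic sequence $P=(v_1,\dots,v_\ell)$ of $|P|=\ell\ge3$ distinct labels. Its \emph{sides} are the ordered pairs $v_tv_{t+1}$, and its \emph{corners} are the ordered triples $v_{t-1}v_tv_{t+1}$. Its \emph{boundary} $\partial P$ is the formal integer sum of its sides, with the convention $ji=-ij$. A \emph{system} $\PP$ is a multiset of polygons, and its boundary is the sum of their boundaries. It is \emph{balanced} if its boundary is zero. If $\PP$ uses $n$ labels, put
\[
\eta(\PP)=2-n+\frac12\sum_{P\in\PP}(|P|-2).
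\]
This is an integer when $\PP$ is balanced.

The \emph{shadow} of $\PP$ is the simple graph formed by its sides. The \emph{link} $L_j$ of a label $j$ is the directed multigraph on the neighbours of $j$ in the shadow that has one arc from $i$ to $l$ for each corner $ijl$. Connectivity of links is always meant in the undirected sense. The arcs of $L_j$ leaving $i$ correspond to the sides $ij$, and those entering $i$ correspond to the sides $ji$.

A \emph{gluing} of a balanced system consists of a perfect matching between the sides $ij$ and the sides $ji$, for every edge $ij$ of the shadow. This matching prescribes the transitions of $L_j$ at $i$ and those of $L_i$ at $j$. So a gluing decomposes every link into directed closed trails. Regard the polygons as disks and identify matched sides, respecting labels. The result is a closed orientable surface, possibly disconnected, whose vertices with label $j$ correspond to the closed trails in $L_j$. We call the gluing \emph{tight} if all links are connected and there are at most $n+1$ vertices.

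\begin{lemma}\label{lem:surface}
Let $\PP$ have a tight gluing and a $3$-connected shadow, and suppose that some side occurs at least twice. If the edges of a hypergraph $H$ are the label sets of some of the polygons of $\PP$, then $\g(H)\le\lceil\eta(\PP)/2\rceil$ and $\ng(H)\le\eta(\PP)$.
\end{lemma}

\begin{proof}
Write $\eta=\eta(\PP)$. At most one label has two vertices, and the shadow stays connected when that label is deleted. So the surface is connected. If it has $n$ vertices, its Euler genus is $\eta$, and $\eta$ is even. If it has $n+1$ vertices, its Euler genus is $\eta-1$, and $\eta$ is odd.

Put a new vertex inside the polygon of each edge of $H$ and join it to the corners of that polygon. In the first case this embeds the Levi graph. In the second case, attach a handle between faces at the two equally labelled vertices, join these vertices through the handle, and contract the new edge. In both cases the genus is $\lceil\eta/2\rceil$.

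For the second bound, return to the glued surface and take two edges with the same labels $i,j$. \emph{Twisting} them means cutting both open and then identifying the two sides $ij$ with each other, and the two sides $ji$ with each other. In each of $L_i$ and $L_j$ this reverses a segment of a trail if the two transitions involved lie on one trail, and merges two trails otherwise.

If $L_j$ has two trails, they meet at some $i$, since $L_j$ is connected. Twist two edges that join $i$ to different vertices labelled $j$. The new surface has $n$ vertices and odd Euler genus $\eta$, so it is non-orientable.

If there are $n$ vertices, twist any two edges with the same labels $i,j$. The Euler genus remains $\eta$. The cycle formed by these edges did not separate the surface: otherwise each side would contain a further label, and $\{i,j\}$ would separate the shadow. So the polygons are connected through the untwisted edges, which determine their orientations up to a global reversal. The twisted edges violate these orientations, and the new surface is non-orientable.

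In either case we draw the Levi graph as before.
\end{proof}

The next lemma is a variant of the classical fact that every even permutation is a product of two full cycles (see \cite{Be}). In a union of two matchings, a common edge counts as a cycle of length $2$.

\begin{lemma}\label{lem:pair}
Let $\alpha,\beta$ be perfect matchings between two disjoint sets $S^+,S^-$ of size $d\ge2$, and let $b_1,b_2$ be distinct edges of $\beta$. There are at least $(d-2)!$ perfect matchings $\mu$ between $S^+$ and $S^-$ such that $\alpha\cup\mu$ is a single cycle and every cycle of $\beta\cup\mu$ contains $b_1$ or $b_2$.
\end{lemma}

\begin{proof}
We add the edges of $\mu$ one at a time, maintaining the following property. When $t$ edges are missing, each of $\alpha\cup\mu$ and $\beta\cup\mu$ consists of $t$ paths from $S^+$ to $S^-$, and $b_1,b_2$ lie on different paths.

If $t\ge3$, take a path of $\beta\cup\mu$ containing neither $b_1$ nor $b_2$, and let $s$ be its end in $S^+$. Match $s$ to any unmatched element of $S^-$ other than the far ends of the two paths starting at $s$. There are at least $t-2$ choices, and each maintains the property. When $t=2$, add the two edges that close the two paths of $\alpha\cup\mu$ into one cycle.
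\end{proof}

Suppose that some edges of the shadow have been declared \emph{active}, and let $N_j$ be the set of labels joined to $j$ by active edges. We may \emph{activate} a further edge $ij$ in either of the following situations, in which the two ends of the edge may be named in either order.
\begin{enumerate}
\item[(A1)] The side $ij$ occurs only once.
\item[(A2)] Two arcs of $L_j$, both leaving $i$ or both entering $i$, join $i$ to the same component of $L_j[N_j]$.
\end{enumerate}
In particular, if a corner $ijl$ is \emph{repeated}, that is, occurs in two polygons, then each of the edges $ij$ and $jl$ can be activated once the other is active. A balanced system is \emph{flexible} if its links are connected and, starting from a suitable single active edge, all edges of the shadow can be activated. All our infinite families of embeddings come from the following theorem.

\begin{theorem}\label{thm:glue}
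Every flexible system has a tight gluing.
\end{theorem}

\begin{proof}
Each link $L_j$ is connected and has equal in- and outdegrees, so it has a directed Eulerian circuit $T_j$. Call an edge $ij$ of the shadow \emph{compatible} if the transitions of $T_j$ at $i$ and those of $T_i$ at $j$ define the same matching of sides. Let $f_1,\dots,f_q$ be the edges in order of activation. We make them compatible in the reverse order.

Suppose that $f_{t+1},\dots,f_q$ are compatible, where $t\ge2$, and write $f_t=ij$. If (A1) was used for $f_t$, it is already compatible. Otherwise let $K$ be the component used in (A2). Every label of $K$ is joined to $j$ by one of $f_1,\dots,f_{t-1}$.

Let $S^+$ and $S^-$ be the sets of sides $ij$ and $ji$. Cut $T_j$ at all its visits to $i$. The two ends of each segment give one element of $S^+$ and one of $S^-$, so the segments form a perfect matching $\beta$. Cutting $T_i$ at $j$ similarly gives a perfect matching $\alpha$. The two arcs in (A2) have the same direction at $i$, and therefore lie in different segments $b_1,b_2$ of $T_j$.

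Take $\mu$ from Lemma \ref{lem:pair} and use it to reconnect the segments in both links. In $L_i$ we obtain an Eulerian circuit. In $L_j$ we obtain either an Eulerian circuit or two closed trails that both meet $K$. In the latter case the trails share a vertex $l$ of $K$, because $K$ is connected and each of its arcs lies on one of them. Exchanging two transitions at $l$ merges the trails. This affects only the edge $jl$, which precedes $f_t$. Hence $f_t,\dots,f_q$ are now compatible, and all links still carry Eulerian circuits.

Finally, if $f_1$ is not compatible, apply Lemma \ref{lem:pair} to it with arbitrary $b_1,b_2$. The transitions now define a gluing in which one link has at most two trails and every other link has one.
\end{proof}

The smallest case of Theorem \ref{thm:odd} is easier to glue by hand.

\begin{example}\label{ex:five}
$\g(K_5^3)=2$ and $\ng(K_5^3)=4$.
\end{example}

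Consider the following four spheres. The unstarred polygons represent the ten triples.
\begin{align*}
S_1&:\ (1,2,3),\ (4,2,1),\ (1,3,4),\ (4,3,2);\\
S_2&:\ (5,4,1),\ (1,4,5)^*;\\
S_3&:\ (5,2,1),\ (5,3,2),\ (5,1,3),\ (1,2,3)^*;\\
S_4&:\ (5,4,2),\ (5,3,4),\ (2,4,3,5)^*.
\end{align*}
If two edges labelled $ij$ have four distinct ends, then exchanging the partners of their sides merges the two ends labelled $i$ and the two ends labelled $j$. In this way attach $S_2$ to $S_1$ along $14$, then $S_3$ along $15$ and $23$, and then $S_4$ along $25$ and $34$. Five vertices remain, and $\eta=4$. Lemmas \ref{lem:lower} and \ref{lem:surface} give the stated values.

\section{Complete $3$-uniform hypergraphs of odd order}

If every triple of labels carries a triangle of $\PP$, then any two vertices of a link are adjacent. Among three arcs at a vertex, two have the same direction. So (A2) gives the following rule for such systems:
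\begin{equation}\label{eq:three}
\text{once three edges at a label are active, all edges at it can be activated.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
Every pair lies in $n-2$ triples, which is an odd number. By Lemma \ref{lem:lower},
\[
\eg(K_n^3)\ge\varepsilon:=2-n+\frac12\binom n3+\frac16\binom n2=\frac{(n-3)(n^2+n-8)}{12}.
\]
By Example \ref{ex:five} we may assume $n\ge7$. We build a flexible system $\PP$ in three steps.

First, for $a<b<c$ in $[n-1]$, take the triangle $(a,b,c)$ if $a+b+c$ is even, and $(c,b,a)$ otherwise. Fix $i<j$ in $[n-1]$. The coefficient of $ij$ in the boundary of the triangle on $\{i,j,l\}$ is $-(-1)^{i+j+l}$ if $i<l<j$, and $(-1)^{i+j+l}$ otherwise. These signs alternate as $l$ increases through $[n-1]\setminus\{i,j\}$, a set of even size. So these triangles form a balanced system.

Second, we use the classical theorem on maximum packings with triples (see \cite[Chapters 1 and 4]{LR}): for odd $n$, the edges of $K_n$ can be partitioned into triangles and at most one $4$-cycle. Choose such a partition $\mathcal D$ containing the triangle $\{1,3,5\}$. Orient this triangle as in the first step, orient the other cycles arbitrarily, and add all of them to $\PP$.

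Third, for each side $ab$ of $\mathcal D$ with $a,b\ne n$, add the triangle $(n,b,a)$. The first and third steps together use every triple exactly once. The boundary of $\PP$ is now supported on the edges at $n$. Being a sum of directed cycles, it is a circulation, and a circulation on a tree is zero. Thus $\PP$ is balanced. Its links are connected and its shadow is complete.

The triangle on $\{1,3,5\}$ occurs twice with the same orientation. Starting from the edge $13$, we can therefore activate $15$ and $35$. The first step supplied the triangles $(1,3,6)$, $(1,5,6)$, $(3,5,6)$, $(1,2,3)$ and $(2,3,5)$. By (A2), the corners $613$ and $615$ activate the edge $16$, the corners $156$ and $356$ activate $56$, and the corners $231$ and $235$ activate $23$. By \eqref{eq:three} we can activate all edges at $1$, $3$ and $5$, and then all remaining edges. So $\PP$ is flexible.

A cycle $C\in\mathcal D$ contributes $|C|/6$ to $\eta(\PP)$ if it is a triangle, and $|C|/6+1/3$ if it is a $4$-cycle. Hence the integer $\eta(\PP)$ is $\varepsilon$ or $\varepsilon+1/3$, and so it equals $\lceil\varepsilon\rceil$. Theorem \ref{thm:glue} and Lemma \ref{lem:surface} complete the proof.
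\end{proof}

\section{Complete $k$-uniform hypergraphs}

In this section $k\ge4$. An \emph{orientation} of a family of sets is a choice of one polygon on each set. It is \emph{nearly balanced} if its boundary is zero or the boundary of a triangle. We first construct nearly balanced orientations of $K_n^k$, and then use the freedom in the construction to obtain flexibility. We write $C+v$ and $C-v$ for adding and deleting a label.

Consider two $k$-sets $C+v$ and $C+w$, and an ordering $W$ of $C$ that starts with $a$ and finishes with $b$. The polygons $(v,W)$ and $(w,W^{-1})$ form a \emph{lune} with \emph{tips} $v,w$, \emph{spine} $W$ and \emph{ends} $a,b$. Its boundary is
\[
\partial(v,a,w,b)=(va+aw)-(vb+bw),
\]
and reversing the spine changes the sign. We call $\{v,w\}$ and $\{a,b\}$ the \emph{diagonals} of the lune. Their roles in the boundary are symmetric up to sign. A multigraph with even degrees has an Eulerian orientation, so we obtain a cancellation rule.
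\begin{enumerate}
\item[(C)] If some lunes share one diagonal, and their other diagonals form a multigraph with even degrees, then they form a balanced system after suitable spines are reversed.
\end{enumerate}

An \emph{$s$-star} is a family $\{U-z: z\in Z\}$, where $|U|=k+1$, $Z\subseteq U$ and $|Z|=s$. The labels in $Z$ are \emph{special}, and $U\setminus Z$ is the \emph{core}. Let a $4$-star have special labels $a,b,c,d$, and let $Y$ be any ordering of its core. Take the lune with tips $a,b$ and spine $cYd$, and the lune with tips $c,d$ and spine $aYb$. After reversing one spine if necessary, their boundaries cancel. We call this orientation \emph{standard}. In it, any three consecutive labels of $Y$ form a repeated corner.

\begin{lemma}\label{lem:star}
Every $s$-star with $s\ge4$ has an orientation whose boundary is zero or the boundary of a triangle on three special labels. For $k=4$, every $3$-star has a balanced orientation.
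\end{lemma}

By symmetry, the three special labels and the direction of the triangle can be prescribed.

\begin{proof}
While $s\ge8$, split off a $4$-star and give it a standard orientation. The case $s=4$ is done, so it remains to treat $s\in\{5,6,7\}$ and the claim about $3$-stars. If $k=4$ and $s=5$, use the polygons $(i+1,i+2,i+4,i+3)$ for $i\in\mathbb Z_5$.

For $k\ge5$ we have a \emph{move} that increases $s$ by $2$ without changing the boundary. Suppose that the polygon on $U-u$ is $(v,w,c,Y)$, where $v,w$ belong to the core. The sequence $Y$ has at least two terms. Obtain $Y^*$ by inserting $u$ between the first two. Then
\[
\partial(v,w,c,Y)=\partial(c,v,w,Y)+\partial(v,c,Y^*)-\partial(c,w,Y^*).
\]
So the polygon can be replaced by three polygons on $U-u$, $U-w$ and $U-v$, which makes $v$ and $w$ special. Applied to a standard $4$-star, the move settles $s=6$.

For odd $s$ we start from the following $3$-stars with special labels $1,2,3$. The row $k=3$ is auxiliary, and the row $k=4$ proves the second assertion.
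\[
\begin{array}{c|l|c}
k&\text{polygons}&\text{boundary}\\ \hline
3&(1,2,p),\ (2,3,p),\ (3,1,p)&\partial(1,2,3)\\
4&(1,a,2,p),\ (2,a,3,p),\ (3,a,1,p)&0\\
5&(1,b,a,2,p),\ (2,a,b,3,p),\ (3,a,b,1,p)&\partial(a,b,3)\\
6&(b,p,1,a,q,2),\ (b,1,p,q,a,3),\ (a,2,q,p,b,3)&\partial(1,a,2,b)
\end{array}
\]
In each row the corners at $p$ have the form $c_1pc_2$, $c_2pc_3$, $c_3pc_1$. Replace $p$ in these corners by the sequences of new labels
\[
p_1p_4p_3p_5p_2,\qquad p_2p_4p_1p_5p_3,\qquad p_3p_4p_2p_5p_1,
\]
respectively. (This is a diamond sum with $K_{3,6}$, an operation going back to \cite{Bo}.) All new sides cancel, $k$ grows by $4$, and the corners at $p_4$ again have the stated form. By iteration we obtain a $3$-star for every $k\ge5$, with the boundary shown in the row congruent to $k$ modulo $4$. If $k\ge7$, let $P_1$ and $P_2$ be the polygons that received the first and second sequences in the last replacement.

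We pass to $s=5$ as follows. If $k\equiv0,3\pmod4$, apply the move to $p_1,p_4$ in $P_1$. If $k\equiv1\pmod 4$, apply it to $a,b$, using $P_1$ when $k\ge9$; then all labels of the boundary triangle are special. If $k\equiv2\pmod 4$, add a lune on $U-a$ and $U-b$ with ends $1,2$, directed so that it cancels the boundary.

To pass from $s=5$ to $s=7$, apply the move to $p,q$ if $k=6$, and to $p_5,p_3$ in $P_2$ if $k\ge7$.
\end{proof}

\begin{lemma}\label{lem:corank}
If $k\ge5$ and $n-k\in\{2,3\}$, then $K_n^k$ has a nearly balanced orientation.
\end{lemma}

\begin{proof}
We group the edges according to their complements $R$. The edges with $|R\cap[5]|\le1$ are grouped by $R'=R-\min R$. If $c=\min R'$, then $c\ge6$, and the group is a star with special labels $1,\dots,c-1$. Orient these stars by Lemma \ref{lem:star}, placing all boundary triangles on $\{1,2,3\}$ with alternating directions.

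The other edges fall into groups of ten sets $X\cup Y$, where $X\subseteq[n]\setminus[5]$ is fixed and $Y$ runs over all $2$-subsets or over all $3$-subsets of $[5]$. Here $|X|\ge k-3\ge2$. For each $i$ modulo $5$, pair $Y=\{i,i+1\}$ with $Y=\{i,i+2\}$, or pair their complements in $[5]$. Turn these five pairs into lunes with the same two ends in $X$. Their pairs of tips form a $5$-cycle, so (C) balances the group.
\end{proof}

As in \cite{JM}, our induction adds two labels at a time. A \emph{cyclic interval} of $[m]$ is one of the sets $A_j=\{j,j+1,\dots,j+k-2\}$, $j\in[m]$, with entries taken modulo $m$.

\begin{lemma}\label{lem:step}
Let $m\ge k+1$, $x=m+1$ and $y=m+2$, and suppose that $K_m^k$ has a nearly balanced orientation. Prescribe an ordering $W_A$ of every $(k-1)$-subset $A$ of $[m]$ that is not a cyclic interval. Then $K_{m+2}^k$ has a nearly balanced orientation in which, for each such $A$, the edges $A+x$ and $A+y$ form a lune with spine $W_A$ or $W_A^{-1}$.
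\end{lemma}

\begin{proof}
Relabel the given orientation of $K_m^k$ so that its boundary triangle, if any, is on $\{1,2,3\}$, and use it for the edges inside $[m]$.

List the $(k-2)$-subsets $B$ of $[m]$ in revolving door order \cite{NW}. In this order consecutive sets differ by exchanging one element, and the subsets of $A_1=[k-1]$ come first. After permuting $[k-1]$, the first three sets are $A_1-1$, $A_1-2$ and $A_1-3$. If the list has odd length, remove these three. The corresponding edges $B+x+y$, together with $A_1+x$ and $A_1+y$, form a $5$-star with special labels $1,2,3,x,y$. Orient it by Lemma \ref{lem:star} so that the boundary of everything oriented so far is $0$ or $\pm\partial(1,2,3)$.

Pair the remaining sets $B$ consecutively, and turn each pair of edges $B+x+y$ into a lune with ends $x,y$. Turn each remaining pair $A+x$, $A+y$ into a lune with tips $x,y$, using the prescribed spine if there is one. All these lunes have the diagonal $\{x,y\}$. Let $M$ be the multigraph on $[m]$ formed by their other diagonals.

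For $2\le j\le m$, we give the spine on $A_j$ either the ends $j,j+2$ or the ends $j+1,j+2$. Changing this choice changes the degree parities in $M$ exactly at $j$ and $j+1$. These pairs form a spanning path of $[m]$, and $M$ has an even number of vertices of odd degree. So the choices can be made to give even degrees, and (C) applies.
\end{proof}

\begin{corollary}\label{cor:balanced}
For $4\le k<n$, the hypergraph $K_n^k$ has a nearly balanced orientation.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:step} we may assume $n\le k+2$. Lemmas \ref{lem:star} and \ref{lem:corank} cover all these cases except $K_6^4$. Take its labels to be $\mathbb Z_5\cup\{\infty\}$. For each $i\in\mathbb Z_5$, the complements of $\{i,i+1\}$, $\{i,i+2\}$ and $\{i,\infty\}$ form a $3$-star. These stars partition the edges, and each has a balanced orientation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:k}]
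Put $\varepsilon=2-n+\frac{k-2}2\binom nk$. By Lemma \ref{lem:lower}, $\eg(K_n^k)\ge\varepsilon$. Adding at most one triangle to a nearly balanced orientation gives a balanced system $\PP$ with $\eta(\PP)\in\{\varepsilon,\varepsilon+\frac12\}$, that is, $\eta(\PP)=\lceil\varepsilon\rceil$. We choose the orientation so that $\PP$ is flexible, has a repeated corner, and has a shadow missing at most one edge of $K_n$. Theorem \ref{thm:glue} and Lemma \ref{lem:surface} then give the result.

\medskip
\noindent{\bf Case 1:} $n\ge\max\{k+4,28\}$. Put $m=n-2$. Since $3\le k-1\le m-3$ and $m\ge26$, we have $\binom m{k-1}\ge\binom m3\ge8\binom m2$. Each pair in $[m]$ therefore lies in at least $8\binom{k-1}2$ subsets of size $k-1$. At most $k-1\le\binom{k-1}2$ of these are cyclic intervals. Every $(k-1)$-set contains $\binom{k-1}2$ pairs. By Hall's theorem, we can assign to each pair $\{i,j\}$ seven $(k-1)$-sets containing it, none of them a cyclic interval, so that no set is assigned twice.

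Order three of the seven sets starting with $i,j$, three starting with $j,i$, and the last with ends $i,j$. Order the unassigned sets arbitrarily, and apply Corollary \ref{cor:balanced} and Lemma \ref{lem:step}.

An ordering that starts with $j,i$ produces either the corners $xji$ and $ijy$, or the reverses of both. Hence in $L_j$ every $i\in[m]-j$ is adjacent to $x$ and to $y$. The seventh sets make any two labels of $[m]$ adjacent in $L_x$ and in $L_y$. So all links are connected, and the shadow contains every pair except possibly $xy$.

Two of the three orderings starting with $j,i$ produce the same two corners at $j$. Thus the edges $xj$ and $ji$ activate each other, and so do $yj$ and $ji$. Starting from one of these edges, we activate every edge other than $xy$. If $xy$ belongs to the shadow, it is activated last, either by (A1) or by (A2) in $L_x$.

\medskip
\noindent{\bf Case 2:} $n-k\in\{2,3\}$ and $n\ge120$. Use the orientation from Lemma \ref{lem:corank}. By the proof of Lemma \ref{lem:star}, each of its $s$-stars contains at least $(s-7)/4$ disjoint standard $4$-stars. We are free to order their cores.

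We claim that any three labels lie together in at least $9n$ of these cores. If $n-k=2$, consider all the stars. If $n-k=3$, choose a label $h\ge n-3$ different from the three, and consider only the stars with $\max R'=h$. In both cases the sizes of the stars considered include $5,6,\dots,n-5$, so they contain at least $(n-12)(n-11)/8$ standard $4$-stars. A label is outside the core of a $4$-star only if it lies in the complement of one of its edges. Each of our three labels lies in fewer than $n$ of the complements considered. The claim follows, since $(n-12)(n-11)/8-3n\ge9n$ for $n\ge120$.

A \emph{request} is a triple $(i,j,j+1)$ of distinct labels, taken modulo $n$. Each label occurs in $3(n-2)$ requests, so each request meets fewer than $9n$ others. We can therefore greedily assign every request to a standard $4$-star whose core contains it, in such a way that requests assigned to the same $4$-star are disjoint. Order each core so that its requests appear as consecutive triples.

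Every request is now a repeated corner. Hence the shadow is complete, and $L_j$ is connected because $j+1$ is adjacent to all its other vertices. Once the edge $\{j,j+1\}$ is active, all edges at $j$ can be activated, including $\{j-1,j\}$. So $\PP$ is flexible.
\end{proof}

\section{Number of non-isomorphic embeddings}

Two embeddings of a graph are \emph{equivalent} if a homeomorphism of the surfaces carries one to the other. They are \emph{isomorphic} if they become equivalent after an automorphism of the graph is applied to one of them.

\begin{proof}[Proof of Theorem \ref{thm:count}]
Implied constants may depend on $k$. For large $n$ the Levi graph has $n!$ automorphisms, so it suffices to count equivalence classes.

\emph{Upper bound.} By Theorems \ref{thm:JM}--\ref{thm:k}, we have $\ng(K_n^k)=\eg(K_n^k)$, so minimum genus embeddings of both kinds are $2$-cell embeddings. They are thus determined by their facial walks. The same theorems and \eqref{eq:euler} give $\sum_f(|f|-4)=O(n^2)$. Hence the faces longer than $4$ have total length $O(n^2)$, and there are $2^{O(n^2\log n)}$ possibilities for them.

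There are $2^{O(n^k)}$ choices for the cyclic orders around the edges of $K_n^k$, and these orders determine the $k\binom nk$ angles. The $4$-faces pair up angles of equal type, and each type has at most $n^{k-2}$ angles. So there are at most $(n^{k-2})^{\frac k2\binom nk}$ possibilities for the $4$-faces. The product of the three estimates has the required form.

\emph{Lower bound.} For large $n$ we have a system $\PP$ with a tight gluing for which Lemma \ref{lem:surface} produces minimum genus embeddings of both kinds. It consists of an orientation of $K_n^k$ and of additional polygons with $O(n^2)$ sides in total. For $k=3$ and even $n$, this gluing comes from an orientable quadrilateral embedding given by Theorem \ref{thm:JM}, by drawing in every face the diagonal between its two labels. In all other cases it was constructed above.

Let $F$ be the set of edges $ij$ of the shadow such that $L_i$ and $L_j$ each consist of one trail, and let $d_{ij}$ be the number of sides $ij$. At most one link has two trails, so
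\[
D:=\sum_{ij\in F}d_{ij}=\frac k2\binom nk+O(n^{k-1}).
\]
Treat the edges $ij\in F$ with $d_{ij}\ge2$ one after another. For the current gluing, define $\alpha$ and $\beta$ as in the proof of Theorem \ref{thm:glue}. View matchings as bijections $S^+\to S^-$. The cycles of $\alpha\cup\mu$ and $\beta\cup\mu$ correspond to those of the permutations $\mu^{-1}\alpha$ and $\mu^{-1}\beta$. The product of the signs of these permutations does not depend on $\mu$, so neither does the parity of the total number of cycles. For the current matching this total is $2$. Consequently each matching supplied by Lemma \ref{lem:pair} leaves a single trail in both links.

We obtain at least $\prod(d_{ij}-2)!$ different tight gluings. By Stirling's formula and convexity, the logarithm of this number is at least
\[
\sum_{ij\in F}d_{ij}\log d_{ij}-O(D)\ge D\log\frac D{n^2}-O(D)=\frac{k(k-2)}2\binom nk\log n-O(n^k).
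\]

Apply either construction of Lemma \ref{lem:surface} to each of these gluings. A matched pair of sides gives a $4$-face of the embedding, unless it involves an additional polygon or is one of at most two pairs affected by the handle or the twist. So the gluing agrees with the pairing of sides read from the $4$-faces on all but $O(n^2)$ sides. Each embedding therefore arises from at most $2^{O(n^2\log n)}$ gluings, and the lower bound follows.
\end{proof}

\section{Hypergraphs with multiple edges}

Repeated triples provide repeated corners, so flexibility is easy to arrange.

\begin{proof}[Proof of Theorem \ref{thm:multi}]
Every pair lies in $\lambda(n-2)$ edges, so Lemma \ref{lem:lower} gives the lower bounds. By Theorem \ref{thm:odd} we may assume $\lambda\ge2$.

Let $\mathcal Q$ consist of two identical copies of the tetrahedron $S_1$ from Example \ref{ex:five}, together with both orientations of every triple of $[n]$ not contained in $[4]$. This is a balanced orientation of $2K_n^3$. Let $\PP$ consist of $\lfloor\lambda/2\rfloor$ copies of $\mathcal Q$ and, if $\lambda$ is odd, the balanced system used for $K_n^3$ in Section 3 or Example \ref{ex:five}. The calculation in Section 3 gives $\eta(\PP)=\lceil\varepsilon\rceil$.

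All links of $\PP$ are connected and its shadow is complete. Every corner of $S_1$ is repeated, so the six edges inside $[4]$ can be activated from any one of them. Rule \eqref{eq:three} then activates all edges meeting $[4]$, and after that all other edges. Thus $\PP$ is flexible, and Theorem \ref{thm:glue} and Lemma \ref{lem:surface} give the upper bounds.
\end{proof}

\end{document}
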